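\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Robeva's quadrics for odeco tensors of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robeva conjectured that a certain system of quadrics generates the prime ideal of the variety of orthogonally decomposable symmetric tensors of order $d$ on $\CC^n$. For $d=3$, Biaggi-Draisma-Seynnaeve showed that this fails, even set-theoretically, when $n\geq 12$. We determine, for every $d\geq 3$, the dimensions in which the quadrics cut out the variety: these are $n\leq 11$ for $d=3$, $n\leq 5$ for $4\leq d\leq 7$, and $n\leq 3$ for $d\geq 8$. We also prove the ideal-theoretic conjecture for $n=3$ and all $d$, and for $(n,d)=(4,3)$. This decides Robeva's conjecture for all $d\geq 8$, and for all but fifteen pairs $(n,d)$ altogether.
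\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor is orthogonally decomposable (odeco) if it is a linear combination of the $d$-th powers of the vectors in an orthonormal basis. Robeva found quadrics that vanish on such tensors, and conjectured that they generate the prime ideal of the odeco variety in $S^d\CC^n$ for all $n$ and $d$ \cite[Conjecture 3.2]{Rob}. She proved this for $n=2$ and checked small ternary cases by computer. The real zeros of her quadrics are exactly the real odeco tensors \cite{BDHR}.

Over $\CC$, isotropic vectors produce further zeros. Koiran showed that for $d=3$ and large $n$ not all of these are limits of odeco tensors \cite{Koi}. Biaggi, Draisma and Seynnaeve proved the same for all $n\geq 12$ \cite{BDS}. Their paper treats order three only, and leaves the dimensions $4\leq n\leq 11$ open.

Here we settle the set-theoretic question for all orders and all dimensions. The answer changes twice, at $d=4$ and at $d=8$, and from order eight on there are counterexamples in dimension four. We then prove the full conjecture for ternary tensors of any order and for $4\times4\times4$ tensors.

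As in \cite{BDHR,BDS}, we pass from tensors to commutative algebras, and we depend on the smoothability of Gorenstein algebras of dimension at most $13$ \cite{CJN}. In higher order a tensor has no evident algebra attached to it. We find one by applying a theorem of Buczy\'nska and Buczy\'nski \cite{BB} to the contraction of the tensor with itself. In order three we use the unitalisation of \cite{BDS} in families, where it is the correspondence of \cite{HJNY} between non-unital and isotropically augmented Gorenstein algebras.

Our ideal-theoretic results use two classical varieties. One is Mukai's threefold of polar triangles of a conic \cite{Muk}; the description of these triangles by commutators is taken from Ranestad and Schreyer \cite{RS}. The other is the ten-dimensional spinor variety, whose connection with Gorenstein schemes of length six was also observed in \cite{RS}.

\subsection{Organisation of this paper}
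Section~\ref{sec:Setup} fixes notation and states the main results, Theorems~\ref{thm:Set} and~\ref{thm:Ideal}. In Section~\ref{sec:Structure} we show that, in small dimension, all zeros of the quadrics are limits of weakly odeco tensors, and in Section~\ref{sec:Weak} we compare weakly and strongly odeco tensors. Section~\ref{sec:Three} contains the additional arguments needed in order three, and Section~\ref{sec:ProofSet} proves Theorem~\ref{thm:Set}. The two cases of Theorem~\ref{thm:Ideal} are proved in Sections~\ref{sec:Ternary} and~\ref{sec:Spinor}.

\section{Set-up}\label{sec:Setup}

\subsection{Odeco tensors of order $d$}
Let $d\geq 3$, and let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric bilinear form $(.|.)$. We use the form to identify $V$ with $V^*$, and write $q\in S^2V$ for the form itself. Thus $q=\sum_i v_i^{\otimes2}$ for any orthonormal basis. A subspace is \emph{isotropic} if the form vanishes identically on it.

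Let $R=\bigoplus_j R_j$ be the ring of polynomial functions on $V$, so $R_1=V$. We view $T\in S^dV$ as a linear function on $R_d$, with $v^{\otimes d}$ being evaluation at $v$.

\begin{de}
A tensor $\sum_i v_i^{\otimes d}$ is \emph{weakly odeco} if the $v_i$ are pairwise orthogonal, and \emph{strongly odeco} if moreover $(v_i|v_i)\neq0$ for all $i$. The closure of the set of strongly odeco tensors is denoted $Y_d(V)$.
\end{de}

The variety $Y_d(V)$ is irreducible of dimension $\binom{n+1}{2}$ \cite[Section 3]{Rob}.

\subsection{Robeva's equations}
For $T\in S^dV$ define $\mu_T:R_{d-1}\to V$ by $(\mu_T(a)|v)=T(av)$, and let $T\bullet T$ be the bilinear form $(a,b)\mapsto(\mu_T(a)|\mu_T(b))$. \emph{Robeva's quadrics} are the functions
\[ T\mapsto\sum_i(\mu_T(a_i)|\mu_T(b_i)),\qquad a_i,b_i\in R_{d-1},\quad \sum_i a_ib_i=0. \]
They generate an ideal $I_d(V)$ in $P:=\CC[S^dV]$, whose zero set we call $X_d(V)$. So $T\in X_d(V)$ if and only if $T\bullet T\in S^{2d-2}V$. For a weakly odeco tensor we have $T\bullet T=\sum_i(v_i|v_i)v_i^{\otimes(2d-2)}$. Hence $X_d(V)$ contains all weakly odeco tensors, and $Y_d(V)\subseteq X_d(V)$.

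For $d=3$, the following lemma is in \cite[Section 2]{BDS}.

\begin{lm}\label{lm:Quadrics}
Let $n\geq2$. Every quadric vanishing on $Y_d(V)$ is one of Robeva's quadrics, and these form a space isomorphic to $\ker(S^2R_{d-1}\to R_{2d-2})$.
\end{lm}

\begin{proof}
Polarising a quadric and evaluating at $(p^{\otimes d},p'^{\otimes d})$ identifies $P_2$ with the space of symmetric polynomials $Q(p,p')$ of bidegree $(d,d)$. Robeva's quadrics become the products $(p|p')G(p,p')$ with $G$ symmetric and $G(p,p)=0$. This gives the second statement. If the quadric vanishes on $Y_d(V)$, then $Q(p,p)=0$, and $Q$ vanishes on all orthogonal pairs of non-isotropic vectors. These pairs are dense in the irreducible hypersurface $(p|p')=0$, so $Q$ is such a product.
\end{proof}

\subsection{The main questions}

\begin{que}
For which $(n,d)$ is $X_d(V)=Y_d(V)$? For which $(n,d)$ is $I_d(V)$ the prime ideal of $Y_d(V)$?
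\end{que}

We answer the first question completely.

\begin{thm}\label{thm:Set}
Let $d\geq3$ and $n=\dim(V)$. Then $X_d(V)=Y_d(V)$ if and only if
\[ n\leq\begin{cases}11&\text{for }d=3,\\ 5&\text{for }4\leq d\leq7,\\ 3&\text{for }d\geq8.\end{cases} \]
\end{thm}

On the second question we prove the following.

\begin{thm}\label{thm:Ideal}
The ideal $I_d(V)$ is the prime ideal of $Y_d(V)$ if $n=3$ and $d\geq 3$ is arbitrary, and also if $(n,d)=(4,3)$.
\end{thm}

With Robeva's theorem for $n=2$, these two results give:

\begin{cor}
For $d\geq8$, Robeva's conjecture holds if and only if $n\leq3$.
\end{cor}

We do not decide the conjecture for the fifteen pairs with $d=3$ and $5\leq n\leq11$, or $4\leq d\leq7$ and $n\in\{4,5\}$. For those, Theorem~\ref{thm:Set} reduces it to the question whether $I_d(V)$ is radical.

\subsection{Known results in order three}
For $d=3$ the map $\mu_T$ is a commutative multiplication on $V$ for which the form is \emph{invariant}, meaning that all multiplication operators are self-adjoint. We have $T\in X_3(V)$ if and only if $\mu_T$ is associative. We will use the following facts; the second rests on \cite{CJN}.

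\begin{thm}[\cite{BDS}]\label{thm:BDS}
\leavevmode
\begin{enumerate}
\item For $n\geq12$ we have $X_3(V)\neq Y_3(V)$.
\item The set $X^0(V)$ of $T\in X_3(V)$ with $\mu_T$ unital is open in $X_3(V)$, and the unit element is a morphism $X^0(V)\to V$. For $n\leq13$ we have $X^0(V)\subseteq Y_3(V)$.
\item If $n$ is minimal with $X_3(V)\neq Y_3(V)$, then $\mu_T$ is nilpotent for every $T\in X_3(V)\setminus Y_3(V)$.
\item The scheme defined by $I_3(V)$ is smooth at $\sum_i v_i^{\otimes3}$ for any orthonormal basis $v_1,\ldots,v_n$.
\end{enumerate}
\end{thm}

Call a multiplication $\cdot$ on $V$ \emph{diagonal} if $e_i\cdot e_j=\delta_{ij}\alpha_ie_i$ for some orthonormal basis $e_1,\ldots,e_n$ and some $\alpha_i\neq0$. By (2), in dimension at most $13$ every unital, commutative, associative multiplication with invariant form is a limit of diagonal ones. We write $v^{\cdot j}$ for powers under $\cdot$, to distinguish them from powers in $R$. For a diagonal multiplication and $c,v\in V$,
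\begin{equation}\label{eq:Diagonal}
(c|v^{\cdot d})=\sum_i\alpha_i^{d-1}(c|e_i)\,(e_i|v)^d .
\end{equation}

\section{The structure of $X_d(V)$ in small dimension}\label{sec:Structure}

\subsection{Motivation}
The weakly odeco tensors are the obvious points of $X_d(V)$. We will show that they are dense when $n\leq\min(d+1,13)$. We first sort them into families.

\begin{de}
For $0\leq m\leq n/2$, let $Z_{d,m}(V)$ be the closure of the set of tensors
\begin{equation}\label{eq:Z}
f+\sum_{i=1}^{n-2m}\lambda_iv_i^{\otimes d},
\end{equation}
where $f\in S^dU$ for an isotropic subspace $U$ of dimension $m$, the $v_i$ are orthonormal vectors in $U^\perp$, and $\lambda_i\in\CC$.
\end{de}

These tensors are weakly odeco, so $Z_{d,m}(V)\subseteq X_d(V)$. Also $Z_{d,0}(V)=Y_d(V)$.

The \emph{kernel} of $T$ is $\ker T:=\{v\in V\mid T(vR_{d-1})=0\}$. The image of $\mu_T$ equals $(\ker T)^\perp$, and $T\in S^d((\ker T)^\perp)$.

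\subsection{Tensors with zero kernel}

\begin{prop}\label{prop:Concise}
If $n\leq13$ and $T\in X_d(V)$ has zero kernel, then $T\in Y_d(V)$.
\end{prop}

\begin{proof}
For $a\in R_{d-2}$ let $L(a)$ be the self-adjoint operator $v\mapsto\mu_T(av)$. Since $(L(a)L(b)u|v)=(T\bullet T)(abuv)$, these operators commute. Their joint eigenvalues are linear functions on $R_{d-2}$. None of these is zero, because a corresponding joint eigenvector would lie in $\ker T$. So $L(x^{d-2})$ is invertible for general $x\in V$.

Fix such an $x$ and put
\[ M_u:=L(x^{d-2})^{-1}L(x^{d-3}u),\qquad u\cdot v:=M_uv. \]
This multiplication is commutative with unit $x$. The $M_u$ commute and are self-adjoint, so it is associative and the form is invariant. As $L(a)$ commutes with $M_u$, we have $\mu_T(au)=L(a)M_ux=u\cdot\mu_T(ax)$. Applying this $d-1$ times gives
\[ T(v^d)=(c|v^{\cdot d}),\qquad c:=\mu_T(x^{d-1}). \]
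Now approximate $\cdot$ by diagonal multiplications and use \eqref{eq:Diagonal}.
\end{proof}

\subsection{Tensors with isotropic kernel}
For $\Phi\in S^{2k}V$, we call the rank of the form $(a,b)\mapsto\Phi(ab)$ on $R_k$ the \emph{catalecticant rank} of $\Phi$.

\begin{lm}\label{lm:Cactus}
Let $\Phi\in S^{2k}V$ have catalecticant rank $w$, where $1\leq w\leq k$. Then there are a unital, commutative, associative algebra $B$ of dimension $w$, a homomorphism $\rho:R\to B$ and $\tau\in B^*$ such that $\Phi=\tau\circ\rho$ on $R_{2k}$ and $\rho(R_j)=B$ for all $j\geq w-1$.
\end{lm}

\begin{proof}
By \cite[Theorem 1.6]{BB}, under these hypotheses there is a finite subscheme $\Gamma\subseteq\PP V$ of length at most $w$ such that $\Phi$ vanishes on the degree-$2k$ part of its ideal. Dehomogenising at a linear form without zeros on $\Gamma$ gives $\rho:R\to B:=\cO(\Gamma)$, and $\Phi$ factors through $\rho$. Hence $w\leq\dim B$, and equality holds. Finally, a scheme of length $w$ imposes independent conditions on forms of degree at least $w-1$.
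\end{proof}

\begin{prop}\label{prop:Isotropic}
Suppose that $T\in X_d(V)$ has an isotropic kernel $U$ of dimension $m$, and that $w:=n-2m\leq\min(d-1,13)$. Then $T\in Z_{d,m}(V)$.
\end{prop}

\begin{proof}
If $w=0$, then $T\in S^dU$. So assume $w\geq1$. Write $V=U\oplus W\oplus U'$, where $U'$ is isotropic and dual to $U$, and $W=(U\oplus U')^\perp$. The image of $\mu_T$ is $U\oplus W$. Its $W$-component $\bar\mu:R_{d-1}\to W$ is therefore surjective, and
\[ (T\bullet T)(aa')=(\bar\mu(a)|\bar\mu(a')). \]
So $T\bullet T$ has catalecticant rank $w$. Let $B,\rho,\tau$ be given by Lemma~\ref{lm:Cactus}, with $k=d-1$.

The radical of the displayed form on $R_{d-1}$ is $\ker\bar\mu$. It contains $R_{d-1}\cap\ker\rho$, and both spaces have codimension $w$. We may therefore identify $W$ with $B$ in such a way that $\bar\mu=\rho$ on $R_{d-1}$. This gives $W$ a multiplication $\cdot$, and the form $(b|b')=\tau(b\cdot b')$ is invariant. Moreover,
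\begin{equation}\label{eq:Tba}
T(ba)=(b|\rho(a))\qquad\text{for } b\in W,\ a\in R_{d-1}.
\end{equation}

Since $W\subseteq R_1$, the map $\rho$ restricts to a linear map $W\to W$. We claim that it is a multiplication operator. For $b,b'\in W$ and $a\in R_{d-2}$, computing $T(bb'a)$ by \eqref{eq:Tba} in two ways gives
\[ (b\cdot\rho(b')|\rho(a))=(b'\cdot\rho(b)|\rho(a)). \]
As $d-2\geq w-1$, we have $\rho(R_{d-2})=W$, so $b\cdot\rho(b')=b'\cdot\rho(b)$. Taking for $b'$ the unit element of $W$, we find $\rho(b)=\kappa\cdot b$ for a fixed $\kappa\in W$.

Let $\phi:=\rho|_{U'}$. For $v=u+b+u'\in U\oplus W\oplus U'$, equation \eqref{eq:Tba} now yields
\begin{equation}\label{eq:Normal}
T(v^d)=T(u'^d)+\sum_{j=1}^d\binom dj\big(b\,\big|\,(\kappa\cdot b)^{\cdot(j-1)}\cdot\phi(u')^{\cdot(d-j)}\big).
\end{equation}
Keep the first term and $\phi$ fixed. The right-hand side then depends polynomially on $\kappa$ and on the multiplication of $W$. Since $w\leq13$, it suffices to show that it defines a point of $Z_{d,m}(V)$ when the multiplication is diagonal and $\kappa$ is invertible. In that case it equals
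\[ T(u'^d)-\big(\kappa^{-1}\big|\phi(u')^{\cdot d}\big)+\big(\kappa^{\cdot(d-1)}\,\big|\,(b+\kappa^{-1}\cdot\phi(u'))^{\cdot d}\big). \]
The first two terms depend only on $u'$, so they define an element of $S^dU$. By \eqref{eq:Diagonal}, the third is a linear combination of the $d$-th powers of the linear forms
\[ (e_i|b+\kappa^{-1}\cdot\phi(u'))=(e_i+u_i|v), \]
where the $e_i$ are an orthonormal basis of $W$ and the $u_i$ are suitable vectors in $U$. The vectors $e_i+u_i$ are orthonormal and lie in $U^\perp$, as required.
\end{proof}

\begin{thm}\label{thm:Weak}
If $n\leq\min(d+1,13)$, then $X_d(V)=\bigcup_m Z_{d,m}(V)$. In particular, $X_d(V)$ is then the closure of the set of weakly odeco tensors.
\end{thm}

\begin{proof}
Let $T\in X_d(V)$. If $\ker T$ contains a non-isotropic vector $v$, then $T\in X_d(v^\perp)$, and we conclude by induction because $Z_{d,m}(v^\perp)\subseteq Z_{d,m}(V)$. Otherwise $\ker T$ is isotropic. If it is zero, we apply Proposition~\ref{prop:Concise}. If not, then $w\leq n-2\leq d-1$ and we apply Proposition~\ref{prop:Isotropic}.
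\end{proof}

\section{Weakly versus strongly odeco tensors}\label{sec:Weak}

\subsection{Motivation}
In view of Theorem~\ref{thm:Weak}, we need to know when $Z_{d,m}(V)$ lies in $Y_d(V)$. This is where the orders $4$ and $8$ come from.

\subsection{Isotropic lines and planes}
The perturbation in the next proof is similar to the one used for \cite[Theorem 34]{Koi}.

\begin{prop}\label{prop:Small}
We have $Z_{d,1}(V)\subseteq Y_d(V)$ for all $d$, and $Z_{d,2}(V)\subseteq Y_d(V)$ for $d\leq7$.
\end{prop}

\begin{proof}
Passing to the orthogonal complement of the $v_i$ in \eqref{eq:Z}, we may assume that $V=U\oplus U'$ with $U,U'$ isotropic of dimension $m$. We must show that $S^dU\subseteq Y_d(V)$.

Suppose that $u_1,\ldots,u_{2m}$ span $U$ and satisfy $\sum_iu_i^{\otimes2}=0$. The map $U'\to\CC^{2m}$, $u'\mapsto((u_i|u'))_i$, is injective with isotropic image. By Witt's theorem it extends to an isometry $V\to\CC^{2m}$. The preimages of the standard basis vectors have the form $u_i+u_i'$ with $u_i'\in U'$, and then
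\[ (u_i+tu_i'|u_j+tu_j')=t\,\delta_{ij}. \]
Letting $t\to0$ shows that all linear combinations of the $u_i^{\otimes d}$ lie in $Y_d(V)$.

For $m=1$, take $u_2=\sqrt{-1}\,u_1$. For $m=2$, the squares of any four pairwise independent vectors in $U$ satisfy a linear relation with nonzero coefficients, so after rescaling they add up to zero. For $d\leq7$, a general binary form of degree $d$ is a linear combination of four such $d$-th powers, by Sylvester's theorem.
\end{proof}

\subsection{Two obstructions}

\begin{prop}\label{prop:Counter}
We have $X_d(V)\neq Y_d(V)$ if $d\geq8$ and $n\geq4$, and also if $d\geq4$ and $n\geq6$.
\end{prop}

\begin{proof}
Let $C_j(T)\subseteq S^jV$ be the space of contractions of $T$ with elements of $R_{d-j}$. If $T=\sum_i\lambda_iv_i^{\otimes d}$ for an orthonormal basis, then $C_j(T)$ lies in the span of the $v_i^{\otimes j}$, and for $j=2$ this span contains $q$. Hence the closed conditions
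\begin{equation}\label{eq:Obstruction}
\dim C_4(T)\leq n,\qquad \dim(C_2(T)+\CC q)\leq n
\end{equation}
hold on $Y_d(V)$. The second is a version of the familiar obstruction to approximating commuting matrices by simultaneously diagonalisable ones; see \cite{Gur}.

If $T=\sum_ip_i^{\otimes d}$, the $p_i^{\otimes j}$ are linearly independent, and $d\geq2j$, then the $p_i^{\otimes(d-j)}$ are independent as well. So in that case the $p_i^{\otimes j}$ form a basis of $C_j(T)$.

For $d\geq8$ and $n\geq4$, let the $p_i$ be five general vectors in an isotropic plane $U$, together with $n-4$ orthonormal vectors in $U^\perp$. Then $T$ is weakly odeco and $\dim C_4(T)=n+1$.

For $d\geq4$ and $n\geq6$, take six general vectors in an isotropic three-space $U$, together with $n-6$ orthonormal vectors in $U^\perp$. Then $T$ is weakly odeco, and $C_2(T)$ is an $n$-dimensional subspace of $S^2(U^\perp)$. It does not contain the nondegenerate tensor $q$. In both cases \eqref{eq:Obstruction} fails.
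\end{proof}

\section{Order three}\label{sec:Three}

\subsection{Motivation}
For $d=3$, Theorem~\ref{thm:Weak} only reaches $n=4$. To reach $n=11$, we show that $X_3(V)$ has no small components, that nilpotent tensors with a small kernel deform to non-nilpotent ones, and that there are few tensors with a large isotropic kernel.

\subsection{A lower bound on the dimension of components}
We recall the unitalisation from \cite[Section 6]{BDS}. Let $\widetilde V=\CC1\oplus V\oplus\CC y$, where $1$ and $y$ are isotropic, orthogonal to $V$, and satisfy $(1|y)=1$. For $T\in X_3(V)$, the multiplication with unit $1$ and
\[ a*b=\mu_T(ab)+(a|b)y,\qquad a*y=y*y=0\qquad(a,b\in V) \]
defines a tensor $\widetilde T\in X^0(\widetilde V)$.

\begin{lm}\label{lm:Lower}
For $n\leq11$, each component of $X_3(V)$ has dimension at least $\binom{n+1}2$.
\end{lm}

\begin{proof}
By Theorem~\ref{thm:BDS}(2), $X^0(\widetilde V)$ is irreducible of dimension $\binom{n+3}2$. Consider the pairs $(S,z)\in X^0(\widetilde V)\times\widetilde V$ such that $(z|.)$ is a homomorphism of unital algebras $(\widetilde V,\mu_S)\to\CC$. These are the points of the spectrum of the universal algebra, which is finite and flat over $X^0(\widetilde V)$. So they form a variety of pure dimension $\binom{n+3}2$.

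Let $u(S)$ be the unit element, and impose the two equations $(u(S)|u(S))=(z|z)=0$. The resulting variety maps, via $(S,z)\mapsto(u(S),z)$, to the variety of pairs of isotropic vectors with inner product $1$. The latter has dimension $2n+1$. Hence all components of the fibre over $(1,y)$ have dimension at least
\[ \binom{n+3}2-2-(2n+1)=\binom{n+1}2. \]
A tensor $S$ in this fibre has contractions $q$ with $1$ and $y^{\otimes2}$ with $y$, where $q$ now denotes the form on $\widetilde V$. So $S$ is obtained from its restriction $T$ to $V$ by the formulas above. Also $(V,\mu_T)\cong y^\perp/\CC y$ is associative. Thus $T\mapsto\widetilde T$ identifies $X_3(V)$ with the fibre.
\end{proof}

\subsection{Small kernels}
The following argument refines the standard smoothing of Gorenstein algebras in three variables, by keeping a double point throughout.

\begin{lm}\label{lm:Pfaffian}
Let $n\geq1$, and let $T\in X_3(V)$ be nilpotent with $\dim\ker T\leq3$. Then $T$ is a limit of non-nilpotent tensors in $X_3(V)$.
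\end{lm}

\begin{proof}
The algebra $B_0:=(\widetilde V,*)$ is local and Gorenstein, with maximal ideal $\fn=V\oplus\CC y$ and socle $\CC y$. The ideal $\fn^2$ is nonzero, so it contains $y$. Hence $\fn/\fn^2\cong V/\operatorname{im}\mu_T$ has dimension at most $3$, and $B_0$ is a quotient of the convergent power series ring $\CC\{x_1,x_2,x_3\}$, with maximal ideal $\fm$.

By \cite[Theorem 2.1]{BE}, the kernel is the ideal $\Pf(M)$ of submaximal Pfaffians of an alternating matrix $M$ of odd size $s\geq3$ with entries in $\fm$. Conversely, by the same theorem, any such Pfaffian ideal of height three in a regular local ring is perfect.

The linear part of $M$ is a map $\bigwedge^2\CC^s\to\fm/\fm^2$. There is a three-space $K\subseteq\CC^s$ such that its restriction to $\bigwedge^2K$ is singular. For $s=3$ this holds because $\Pf(M)\neq\fm$. For $s>3$ it holds because the determinant of the restriction is a section of $\cO(2)$ on the Grassmannian. After linear coordinate changes we may thus assume that the upper left $3\times3$ block of $M$ has entries in $\fq:=(x_1,x_2,x_3^2)\supseteq\fm^2$.

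Let $M'$ be a block-diagonal alternating matrix with a $3\times3$ block with entries $x_1,x_2,x_3^2$, followed by a constant invertible block. Set $M_t:=(1-t)M+tM'$. The ring $\CC\{x_1,x_2,x_3,t\}/\Pf(M_t)$ reduces to $B_0$ modulo $t$. So it is finite over $\CC\{t\}$ and Cohen-Macaulay of dimension one, hence free. We obtain a holomorphic family of algebras $B_t$ of dimension $n+2$, with homomorphisms $\epsilon_t:B_t\to\CC$ given by evaluation at the origin.

For $t\neq0$, the lower right block of $M_t$ is invertible at the origin. There $\Pf(M_t)$ is generated by the three entries of the Schur complement of that block, and these lie in $\fq$. Their classes in $\fq/\fm\fq$ depend rationally on $t$ and form a basis for $t=1$. So for small $t\neq0$ the local factor of $B_t$ at the origin has dimension exactly $2$. In particular, $B_t$ is not local.

It remains to return to tensors. Extend $(1|.)\in B_0^*$ to a holomorphic family $\ell_t\in B_t^*$ with $\ell_t(1)=0$. For small $t$, the form $\ell_t(ab)$ on $B_t$ is nondegenerate. Define $y_t$ by $\ell_t(y_tb)=\epsilon_t(b)$ for all $b$. Then $y_0=y$ and $by_t=\epsilon_t(b)y_t$. If $\epsilon_t(y_t)$ were nonzero, then $\CC y_t$ would be the local factor at the origin, which is not the case. So $1$ and $y_t$ are isotropic with inner product $1$.

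By Gram-Schmidt, we can identify their orthogonal complement isometrically with $V$, holomorphically in $t$ and by the identity at $t=0$. The algebras $\ker\epsilon_t/\CC y_t$ then define tensors $T_t\in X_3(V)$ with $T_0=T$. For small $t\neq0$ these are not nilpotent, since $B_t$ is not local.
\end{proof}

\subsection{Large kernels}

\begin{lm}\label{lm:Large}
For $n\leq11$, the tensors in $X_3(V)$ whose kernel is isotropic of dimension $m\geq4$ form a set of dimension less than $\binom{n+1}2$.
\end{lm}

\begin{proof}
We have $m\in\{4,5\}$ and $w:=n-2m\leq3$. The isotropic $m$-spaces form a variety of dimension $\binom m2+mw$. If $w\leq2$, then the tensors lie in $Z_{3,m}(V)$ by Proposition~\ref{prop:Isotropic}. Counting the parameters $U,f,v_i,\lambda_i$ in \eqref{eq:Z} gives, for both values of $m$,
\[ \dim Z_{3,m}(V)\leq\binom m2+\binom{m+2}3+2mw+\binom{w+1}2=\binom{n+1}2-10. \]

The remaining case is $(n,m,w)=(11,4,3)$. Fix $U=\ker T$, which depends on $18$ parameters. The quartic $\Phi:=T\bullet T\in S^4(U^\perp)$ has catalecticant rank $3$. It determines the surjection $\bar\mu:R_2\to U^\perp/U$ up to the three-dimensional group $O(U^\perp/U)$. In turn, $\bar\mu$ determines $T$ modulo the $20$-dimensional space $S^3U$. Since $18+3+20+24<66=\binom{12}2$, it suffices to show that $\Phi$ depends on at most $24$ parameters.

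The apolar algebra of $\Phi$ has Hilbert function $(1,h,3,h,1)$, and $h\leq4$ by Macaulay's bound. Suppose that $h=4$. By Gotzmann's persistence theorem \cite[Sections 4.2, 4.3]{BH}, the quotient of $R$ by the quadrics apolar to $\Phi$ has dimension $j+1$ in each degree $j\geq2$. So these quadrics generate the ideal of a projective line in those degrees. But then $\Phi$ is a binary form and $h\leq2$, a contradiction.

Hence $\Phi\in S^4W'$ for a three-dimensional subspace $W'$ of the seven-dimensional space $U^\perp$, and $W'$ depends on $12$ parameters. In the $15$-dimensional space $S^4W'$, the quartics of catalecticant rank at most $3$ form a closed, torus-stable cone. It meets $\langle x^2yz,xy^2z,xyz^2\rangle$ only in $0$, since otherwise it would contain one of these monomials, which have catalecticant rank $4$. So the cone has dimension at most $12$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:Set}}\label{sec:ProofSet}

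Outside the stated range we have $X_d(V)\neq Y_d(V)$, by Proposition~\ref{prop:Counter} for $d\geq4$ and by Theorem~\ref{thm:BDS}(1) for $d=3$.

If $n\leq3$, or if $n\leq5$ and $4\leq d\leq7$, then Theorem~\ref{thm:Weak} applies. Only $m\leq1$, respectively $m\leq2$, occurs in it, so $X_d(V)=Y_d(V)$ by Proposition~\ref{prop:Small}.

Finally, let $n$ be minimal with $X_3(V)\neq Y_3(V)$, and suppose that $n\leq11$. By Theorem~\ref{thm:BDS}(3), the open subset $X_3(V)\setminus Y_3(V)$ of $X_3(V)$ consists of nilpotent tensors. By Lemma~\ref{lm:Pfaffian}, each $T$ in it has a kernel of dimension at least $4$. This kernel is isotropic, because a non-isotropic $v\in\ker T$ would give $T\in X_3(v^\perp)=Y_3(v^\perp)\subseteq Y_3(V)$. By Lemma~\ref{lm:Large}, our nonempty open set has dimension less than $\binom{n+1}2$. This contradicts Lemma~\ref{lm:Lower}. \qed

\section{Proof of Theorem~\ref{thm:Ideal} for ternary tensors}\label{sec:Ternary}

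\subsection{Motivation}
Let $V=\CC^3$ with the standard form. By Lemma~\ref{lm:Quadrics}, we only need to show that the ideal of $Y_d(V)$ is generated by quadrics. We will write $Y_d(V)$ as the image of a vector bundle on Mukai's threefold. The problem then reduces to the vanishing of a few cohomology groups that do not depend on $d$.

\subsection{The threefold of commuting pencils}
Let $\fp$ be the five-dimensional space of traceless symmetric $3\times3$ matrices, so $S^2V=\CC q\oplus\fp$. On the Grassmannian $\GG$ of planes in $\fp$, consider the tautological sequence
\[ 0\to\cN\to\fp^*\otimes\cO\to\cU^*\to0. \]
Let $\Omega\subseteq\bigwedge^2\fp^*=H^0(\GG,\cO(1))$ be the three-dimensional space of forms $\omega_Z(A,B):=\tr(Z[A,B])$ with $Z$ skew-symmetric. Its zero scheme $F\subseteq\GG$ parameterises planes $\fa$ of commuting matrices.

Call a matrix \emph{regular} if its eigenspaces are one-dimensional. Every $\fa\in F$ contains a regular matrix. Indeed, a non-regular symmetric matrix is congruent modulo $\CC q$ to some $uu^t$. If $\fa$ has a basis congruent to $uu^t,vv^t$, then $u,v$ are independent, and orthogonal because the matrices commute. For general $\alpha,\beta$, the matrix $\alpha uu^t+\beta vv^t$ has rank two and its nonzero eigenvalues are simple, so it is regular.

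A regular $A\in\fp$ has centraliser $\CC[A]$, so it lies in exactly one $\fa\in F$, namely $\CC[A]\cap\fp$. Hence $F$ is irreducible. Moreover, $[A,.]$ maps $\fp/\fa$ isomorphically onto the skew-symmetric matrices. So the three equations of $F$ have independent differentials, and $F$ is a smooth threefold.

Identify the fibre $\cN_\fa$ with the annihilator of $\CC q\oplus\fa$ in $R_2$. For $A\in\fa$, the coordinates of the cross product $Ap\times p$ are, up to sign, the entries of $[A,pp^t]$. As quadrics in $p$ they therefore lie in $\cN_\fa$, and they span it if $A$ is regular. In that case they are the $2\times2$ minors of the matrix $(p\mid Ap)$ and vanish on only finitely many lines. By the Hilbert-Burch theorem, the ideal generated by $\cN_\fa$ has a resolution $0\to R(-3)^2\to R(-2)^3$.

The map $\fa\to\cN_\fa\otimes R_1$, $A\mapsto\sum_i(Ap\times p)_i\otimes p_i$, is injective and its image consists of syzygies. So it identifies $\fa$ with the space of linear syzygies. In degree $d$ we obtain an exact sequence of vector bundles on $F$,
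\begin{equation}\label{eq:Xi}
0\to\cU\otimes R_{d-3}\to\cN\otimes R_{d-2}\to\xi\to0,
\end{equation}
where $\xi$ is a subbundle of $R_d\otimes\cO_F$ of corank $3$.

Let $E\subseteq F\times S^dV$ be the total space of the annihilator of $\xi$. If $\fa$ is diagonal in an orthonormal basis $v_1,v_2,v_3$, then $E_\fa$ is the span of the $v_i^{\otimes d}$. Such $\fa$ are dense in the projective variety $F$, so the image of $E$ in $S^dV$ is $Y_d(V)$.

\subsection{A cohomology computation}

\begin{lm}\label{lm:Bott}
On $F$ the following hold.
\begin{enumerate}
\item The bundles $\cU$ and $\cN$ have no cohomology, and $H^j(\cO_F)=0$ for $j>0$.
\item $H^3(\cN^{\otimes k})=0$ for $k\leq4$, and $H^3(\cU\otimes\cN^{\otimes k})=0$ for $k\leq2$.
\item $H^2(\cN^{\otimes k})=0$ for $k\leq3$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\mathcal E$ be a bundle on $\GG$. By the Koszul resolution of $\cO_F$, the group $H^j(F,\mathcal E)$ vanishes unless $H^{l}(\GG,\mathcal E(-i))\neq0$ for some $0\leq i\leq3$ with $l-i=j$.

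We use Bott's theorem \cite[Section 4.1]{Wey} for $\mathcal E=S_\alpha\cU^*\otimes S_\lambda\cN$, where $S$ denotes Schur functors. Form the sequence
\[ (\alpha_1+4-i,\ \alpha_2+3-i,\ \lambda_1+2,\ \lambda_2+1,\ \lambda_3). \]
If it has a repeated entry, then $\mathcal E(-i)$ has no cohomology on $\GG$. Otherwise the cohomology sits in the single degree $l$ equal to the number of pairs of entries that appear in increasing order.

Apply this with $\alpha=(0,0)$ and $|\lambda|\leq4$, and with $\alpha=(0,-1)$ and $|\lambda|\leq2$. The complete list of cases without a repeated entry is:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\mathcal E&(i,l)&\mathcal E&(i,l)\\ \hline
\cO&(0,0)&S_{(3,1)}\cN&(0,2)\\
S^2\cN&(1,2)&S_{(2,2)}\cN&(2,4)\\
S^3\cN&(0,2),(1,2)&\cU\otimes\cN&(0,1)\\
S^4\cN&(0,2),(1,2)&\cU\otimes\bigwedge^2\cN&(3,5)
\end{array}
\]
This proves everything except the vanishing of $H^2(F,S^3\cN)$.

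The same method shows that $\cU^*$ and $\cO(1)$ have no higher cohomology on $F$, and have spaces of sections $\fp^*$ and $\bigwedge^2\fp^*/\Omega$. The exact sequence
\[ 0\to S^3\cN\to S^3\fp^*\otimes\cO\to S^2\fp^*\otimes\cU^*\to\fp^*\otimes\cO(1)\to0 \]
therefore gives $H^2(F,S^3\cN)\cong\bigwedge^3\fp^*/(\fp^*\wedge\Omega)$. The dual of this space consists of the $\eta\in\bigwedge^2\fp^*$ with $\eta\wedge\Omega=0$.

Let $\eta$ be such a form, and let $Z$ be the infinitesimal rotation about a unit vector $v$. The kernel of $\omega_Z$ is the line spanned by $A=vv^t-q/3$, so $\omega_Z$ has rank $4$. Contracting $\eta\wedge\omega_Z=0$ with $A$ gives $\eta(A,.)\wedge\omega_Z=0$, and hence $\eta(A,.)=0$. These matrices $A$ span $\fp$, so $\eta=0$.
\end{proof}

\subsection{Completing the proof}
By \eqref{eq:Xi}, the bundle $\xi^{\otimes k}$ has a left resolution whose $a$-th term is a sum of copies of $\cU^{\otimes a}\otimes\cN^{\otimes(k-a)}$. Since $\bigwedge^k\xi$ is a summand of $\xi^{\otimes k}$, we have $H^j(\bigwedge^k\xi)=0$ whenever $H^{j+a}(\cU^{\otimes a}\otimes\cN^{\otimes(k-a)})=0$ for all $a$. As $\dim F=3$, Lemma~\ref{lm:Bott} shows that $H^j(\bigwedge^k\xi)=0$ in each of the cases
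\[ k=0,\ j\geq1;\qquad k=1,\ j\geq0;\qquad k\in\{2,3\},\ j\geq2;\qquad k=4,\ j=3. \]

By the Kempf-Lascoux-Weyman theorem \cite[Theorem 5.1.2]{Wey}, the $P$-module $H^0(E,\cO_E)$ is the zeroth homology of a complex of graded free modules with terms
\[ G_i=\bigoplus_{j\geq0}H^j\big(F,{\textstyle\bigwedge^{i+j}}\xi\big)\otimes P(-i-j). \]
The vanishing above says that $G_i=0$ for $i<0$, that $G_0=P$, and that $G_1$ is a sum of copies of $P(-2)$. So $P\to H^0(E,\cO_E)$ is surjective, with kernel generated by quadrics. This kernel is the prime ideal of $Y_d(V)$, and by Lemma~\ref{lm:Quadrics} it equals $I_d(V)$. \qed

\section{Proof of Theorem~\ref{thm:Ideal} for $(n,d)=(4,3)$}\label{sec:Spinor}

\subsection{Motivation}
By Theorems~\ref{thm:Set} and~\ref{thm:BDS}(4), the scheme defined by $I_3(V)$ is irreducible of dimension $10$ and generically reduced. It therefore suffices to show that it is Cohen-Macaulay. We will impose its twenty quadrics in groups of ten, nine and one.

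\subsection{Splitting the equations}
Write $[a,b]$ for the representation $S^a\CC^2\otimes S^b\CC^2$ of $\mathrm{Spin}(V)=\mathrm{SL}_2\times\mathrm{SL}_2$. Robeva's quadrics are the coordinates of the class of $T\bullet T$ in $S^2S^2V/S^4V$, and they are linearly independent by Lemma~\ref{lm:Quadrics}. This quotient is the space of algebraic curvature tensors. It has the standard decomposition
\[ S^2S^2V/S^4V\cong\mathcal W\oplus S^2V,\qquad\mathcal W=[4,0]\oplus[0,4], \]
in which $M\in S^2V$ corresponds to $q\otimes M+M\otimes q$.

For $v\in V$ define $v\star q\in S^3V$ by $\mu_{v\star q}(ab)=(v|a)b+(v|b)a+(a|b)v$, and let $T_v\in S^2V$ be the contraction of $T$ with $v$. Put $T':=T+v\star q$. Expanding $(\mu_{T'}(ab)|\mu_{T'}(a'b'))$ and discarding fully symmetric terms gives
\begin{equation}\label{eq:Shift}
\begin{gathered}
T'\bullet T'\equiv T\bullet T+q\otimes M+M\otimes q\pmod{S^4V},\\
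M=T_v+v^{\otimes2}+\tfrac12(v|v)q.
\end{gathered}
\end{equation}

Every tensor in $S^3V$ is uniquely of the form $H+v\star q$, with $H$ in the space $[3,3]$ of traceless tensors. By \eqref{eq:Shift}, in these coordinates $I_3(V)$ is generated by:
\begin{enumerate}
\item[(a)] ten quadrics in $H$ alone, spanning a copy of $\mathcal W$;
\item[(b)] nine quadrics which, for $H=0$, are the coordinates of the traceless part of $v^{\otimes2}$;
\item[(c)] one further quadric $\sigma$, the coefficient of $q\otimes q$.
\end{enumerate}
Let $C$ be the quotient of $\CC[H]$ by (a), and let $D$ be the quotient of $C[v]$ by (b). The points of $\Spec D$ are the tensors $T$ with $T\bullet T\in S^4V+\CC\,q\otimes q$, and $P/I_3(V)=D/(\sigma)$.

\begin{lm}
The ring $C$ is a Cohen-Macaulay domain of dimension $11$.
\end{lm}

\begin{proof}
Embed $\mathrm{SL}_2$ in $\mathrm{Sp}_4=\mathrm{Spin}_5$ via $S^3\CC^2$, and use the map $\mathrm{Spin}_5\times\mathrm{Spin}_5\to\mathrm{Spin}_{10}$. A half-spin representation then restricts to $[3,3]$, and the vector representation restricts to $\mathcal W$. The cone of pure spinors is Cohen-Macaulay of dimension $11$, and its prime ideal is generated by quadrics \cite{Ram85,Ram87}. These are the ten classical spinor quadrics, which span a copy of the vector representation.

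Now $S^2(S^3\CC^2)=S^6\CC^2\oplus S^2\CC^2$ and $\bigwedge^2(S^3\CC^2)=S^4\CC^2\oplus\CC$. So each of $[4,0]$ and $[0,4]$ occurs exactly once in $S^2[3,3]$. Hence the quadrics (a) are the spinor quadrics.
\end{proof}

\begin{lm}
The ring $D$ is a free $C$-module of rank $6$.
\end{lm}

\begin{proof}
Setting $H=0$ turns $D$ into $\CC[v_1,\ldots,v_4]/(v_iv_j,\,v_i^2-v_j^2\mid i\neq j)$, which has dimension $6$. By the graded Nakayama lemma there is a surjection $C^6\to D$. Since $C$ is a domain, it is an isomorphism provided that the finite map $\Spec D\to\Spec C$ has at least six points in the fibres over a dense set.

Choose $c_1,\ldots,c_5\in\CC^*$ with sum $1$. On the algebra $\CC^5$, with primitive idempotents $e_i$, consider $\ell(a):=\sum_ic_ia_i$ and the form $(a|b):=\ell(a\cdot b)$. Identify $\ker\ell=1^\perp$ isometrically with $V$, and let $T$ be the tensor with $\mu_T(ab)=a\cdot b-(a|b)1$. Then $T\bullet T\equiv-q\otimes q$ modulo $S^4V$, so $T\in\Spec D$.

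For $v=1-e_i/c_i\in V$ we have $(v|a)=-a_i$ and $T(vab)=(a|b)-a_ib_i$. Thus $T_v+v^{\otimes2}=q$, and $T+v\star q\in\Spec D$ by \eqref{eq:Shift}. These five tensors and $T$ are six distinct points in one fibre. By homogeneity, the fibre through $sT$ also has six points for each $s\in\CC^*$.

The choices of $c$, of the isometry and of $s$ involve $4+6+1=11$ parameters. They are determined by $sT$ up to finitely many possibilities. Indeed, $(sT)\bullet(sT)$ determines $s^2$, and $T$ determines the algebra $\CC1\oplus V$ together with $\ell$ and its idempotents. So the tensors $sT$ form an $11$-dimensional set, and its image under the finite map is dense in $\Spec C$.
\end{proof}

\subsection{Completing the proof}
By the two lemmas, the graded ring $D$ is Cohen-Macaulay of dimension $11$. As $D/(\sigma)$ has dimension $10$, the element $\sigma$ is a nonzerodivisor, and $D/(\sigma)=P/I_3(V)$ is Cohen-Macaulay. Being generically reduced with irreducible spectrum, it is a domain. \qed

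\end{document}
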